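\documentclass[10pt,oneside,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}[Definition]{Example}
\newtheorem{Remark}[Definition]{Remark}
\newtheorem{Problem}[Definition]{Problem}
\theoremstyle{plain}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}

\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Be}{\mathbf{e}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
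\newcommand{\CI}{\mathcal{I}}
\newcommand{\SL}{\mathscr{L}}
\newcommand{\SW}{\mathscr{W}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}
\renewcommand{\tilde}{\widetilde}

\title{Height functions and noncommutative fiber products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of Hartwig's three theorems on noncommutative Kleinian fiber products: the reduction to a single vertex configuration, the classification of simple weight modules, and the description of the center.

The algebra is realized inside a skew group algebra. There a monomial is a lattice walk, and its order of vanishing is the total descent of the height function of the configuration. Since the height function is bounded, a walk which crosses the configuration too often annihilates the weight space at which it starts. This observation replaces both the theory of inner breaks and the nilpotency theorem on which the original classification rests.
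\end{abstract}

\maketitle

\section{Introduction}

In \cite{Har16}, Hartwig attached an algebra $\CA(\SL)$ to a periodic vertex configuration $\SL$ and showed that its simple weight modules correspond to the pieces into which $\SL$ cuts a cylinder. We prove this theorem and its two companions directly from the defining relations. The present section gives the definitions and reviews earlier work, and Section \ref{sec:main} states the theorems. Section \ref{sec:embedding} embeds the algebras in a skew group algebra. Sections \ref{sec:A}, \ref{sec:B} and \ref{sec:C} prove one theorem each, and Section \ref{sec:end} contains closing remarks.

\subsection*{Notation and terminology}
Algebras are unital and defined over $\C$, and modules are left modules. We write $\N=\{0,1,2,\ldots\}$ and let $\Be_1,\Be_2$ be the standard basis of $\Z^2$. Given $(\al_1,\al_2)\in\C^2$, we put $\al(x)=x_1\al_1+x_2\al_2$ for $x\in\R^2$.

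\subsection{Noncommutative Kleinian fiber products}
The following algebras are rank two analogs of the deformed type $A$ Kleinian singularities of Hodges \cite{Hod93} and Bavula \cite{Bav92}. They belong to the class of twisted generalized Weyl algebras (TGWAs) of Mazorchuk and Turowska \cite{MT99}.

\begin{Definition}[\cite{Har16}]
Let $\al_1,\al_2\in\C$ and let $p_1,p_2\in\C[u]$ be nonzero. Denote by $\tilde\CA$ the algebra generated by $H,X_1^\pm,X_2^\pm$ with relations
\begin{equation}\label{eq:rels}
[H,X_i^\pm]=\pm\al_iX_i^\pm,\qquad X_i^\pm X_i^\mp=p_i(H\mp\tfrac{\al_i}{2}),\qquad [X_1^\pm,X_2^\mp]=0 .
\end{equation}
Let $\CI$ be the ideal of those $a\in\tilde\CA$ for which $f(H)a=0$ for some nonzero polynomial $f$. The quotient $\CA=\CA_{\al_1,\al_2}(p_1,p_2)=\tilde\CA/\CI$ is a \emph{noncommutative Kleinian fiber product}.
\end{Definition}

Both algebras are $\Z^2$-graded, with $\deg X_i^\pm=\pm\Be_i$ and $\deg H=0$. A \emph{word} is a product, possibly empty, of the \emph{letters} $X_i^\pm$. If $a$ has degree $g$, then $f(H)a=af(H+\al(g))$. So the component of degree $g$ is spanned by the elements $wf(H)$, where $w$ is a word of degree $g$ and $f$ is a polynomial.

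\subsection{Consistency}
If $\CA\neq0$, then the \emph{Mazorchuk--Turowska equation} holds:
\begin{equation}\label{eq:MTE}
p_1(u-\tfrac{\al_2}{2})\,p_2(u-\tfrac{\al_1}{2})=p_1(u+\tfrac{\al_2}{2})\,p_2(u+\tfrac{\al_1}{2}).
\end{equation}
Indeed, \eqref{eq:rels} gives $X_2^+(X_1^-X_1^+)X_2^-=X_1^-(X_2^+X_2^-)X_1^+$, and these two products are the two sides of \eqref{eq:MTE} at $u=H+(\al_1-\al_2)/2$. If \eqref{eq:MTE} fails, then $1\in\CI$. We assume \eqref{eq:MTE} from now on.

\subsection{Vertex configurations}\label{sec:config}
Tile $\R^2$ by unit squares centered at the points of $\Z^2$, and name each cell by its midpoint. Thus the \emph{faces} form the set $\Z^2$, the vertical edges the set $\mathsf E_1=\Z^2+\Be_1/2$, the horizontal edges the set $\mathsf E_2=\Z^2+\Be_2/2$, and the vertices the set $\mathsf V=\Z^2+(\frac12,\frac12)$. Let $m,n\in\N$ be relatively prime and put $\de=(m,n)$.

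\begin{Definition}
An \emph{$(m,n)$-periodic higher spin vertex configuration}, or \emph{configuration} for short, is a labeling $\SL:\mathsf E_1\cup\mathsf E_2\to\N$ which is invariant under translation by $\de$, has finite support modulo $\de$, and obeys the \emph{ice rule}
\begin{equation}\label{eq:ice}
\SL(v-\tfrac{\Be_2}{2})+\SL(v-\tfrac{\Be_1}{2})=\SL(v+\tfrac{\Be_2}{2})+\SL(v+\tfrac{\Be_1}{2})\qquad(v\in\mathsf V).
\end{equation}
It is \emph{trivial} if all labels are zero. It is a \emph{five-vertex configuration} if no vertex meets more than two edges with positive label.
\end{Definition}

When a configuration is given, we take $(\al_1,\al_2)=(-n,m)$. Then $\al$ induces bijections $\Z^2/\Z\de\to\Z$ and $\mathsf E_i/\Z\de\to\Z+\al_i/2$. Put
\[
P_i(u)=\prod_{e\in\mathsf E_i/\Z\de}\big(u-\al(e)\big)^{\SL(e)},\qquad \CA(\SL)=\CA_{-n,m}(P_1,P_2).
\]
For $p_i=P_i$, both sides of \eqref{eq:MTE} are monic with all roots in $\al(\mathsf V)$, and their multiplicities at $\al(v)$ are the two sides of \eqref{eq:ice}. So \eqref{eq:MTE} holds.

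\subsection{Earlier work}
The classification in \cite{Har16} has two stages. Simple weight modules ``without inner breaks'' are obtained from the general theory of TGWAs \cite{Har06}, together with the consistency theorem of \cite{FH12} and the commutativity of the centralizer of $H$ \cite{HO13}. Inner breaks are then excluded by showing that the gradation radical of each specialization of this centralizer is nil. The other two theorems use the classification of solutions of \eqref{eq:MTE} from \cite{HR16} and the existence of a crystalline grading. The later papers \cite{Har17,HR20,GR20} quote the classification, and we know of no other proof of it.

None of these results is used below, but several ideas are borrowed. Embeddings of TGWAs in crossed products are due to Futorny and Hartwig \cite{FH10}, following Bavula. The asymmetric formulas \eqref{eq:embedding} are those of the rescaling isomorphisms in \cite[\S3.4]{Har16}. Lemma \ref{lem:compare} is a form of the exchange relation in \cite[\S5.3]{Har16}, where powers of a loop are also compared with a path having one corner. The localization in Section \ref{sec:A} and the common root argument in Section \ref{sec:C} follow \cite{Har16}, and the passage from roots to labels is as in \cite{HR19}. Modules with a basis of faces were constructed in \cite{Har17} from square roots of the $P_i$. Height functions are a standard tool for the six-vertex model \cite{Bei77}.

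What we add is the use of the height function to obtain one bound valid for all words (Proposition \ref{prp:bound}), and the choice of an extremal vector which this bound permits (Proposition \ref{prp:cover}). The same function also settles the combinatorics of the components.

\section{Main results}\label{sec:main}

The following three theorems are Theorems A, B and C of \cite{Har16}.

\subsection{Reduction to a single configuration}
A \emph{weight module} is a module $M$ which is the sum of the eigenspaces $M_\la$ of $H$. Its \emph{support} $\Supp(M)$ is the set of eigenvalues, and $M$ is \emph{integral} if $\Supp(M)\subseteq\Z$. Write $\SW_{\al_1,\al_2}(p_1,p_2)$ for the category of weight modules over $\CA_{\al_1,\al_2}(p_1,p_2)$, and $\SW(\SL)_\Z$ for that of integral weight modules over $\CA(\SL)$.

\begin{MainTheorem}\label{thm:A}
Suppose that $\CA_{\al_1,\al_2}(p_1,p_2)\neq0$ and $(\al_1,\al_2)\neq(0,0)$.
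\begin{enumerate}[{\rm (a)}]
\item If $p_1,p_2$ are not both constant, then $m\al_1+n\al_2=0$ for some relatively prime $m,n\in\N$.
\item Whenever such a pair $(m,n)$ exists, there are $(m,n)$-periodic configurations $\SL^{(\om)}$, $\om\in\C/\Z$, all but finitely many of them trivial, and an equivalence of categories
\[
\SW_{\al_1,\al_2}(p_1,p_2)\simeq\prod_{\om\in\C/\Z}\SW(\SL^{(\om)})_\Z .
\]
\end{enumerate}
\end{MainTheorem}

\begin{Remark}
The proviso in (a) is left out of the statement in \cite{Har16}, but it is necessary. For $\al_1=\al_2=1$ and $p_1=p_2=1$ the algebra is nonzero and there is no such pair.
\end{Remark}

\subsection{Classification of simple integral weight modules}\label{sec:mainB}
Fix a configuration $\SL$ and put $\CA=\CA(\SL)$. Let $[\SL]\subseteq\R^2$ be the union of the closed edges with positive label, and let $\overline\SL$ be its image in the cylinder $\T_{m,n}=\R^2/\Z\de$.

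Let $w$ be a word consisting of $m$ letters $X_1^+$ and $n$ letters $X_2^+$. Start at a face $x$ with $\al(x)=\la$, read $w$ from right to left, and take a step $\Be_i$ for each letter $X_i^+$. Let $\ord(w,\la)$ be the sum of the labels of the vertical edges crossed. Hartwig's \emph{Casimir element} is
\begin{equation}\label{eq:C}
C=w\prod_{\la\in\Z}(H-\la)^{-\ord(w,\la)}\in\CA\otimes_{\C[H]}\C(H).
\end{equation}
We shall see that it is central and independent of $w$. We say that $C$ \emph{acts} on a weight module $M$ if for every $\la\in\Supp(M)$ one can write $C=a\,q(H)^{-1}$ with $a\in\CA$, $q\in\C[u]$ and $q(\la)\ne0$. The action on $v\in M_\la$ is then $Cv=q(\la)^{-1}av$. It is well defined, because two such expressions satisfy $aq'(H)=a'q(H)$.

\begin{MainTheorem}\label{thm:B}
Let $\SL$ be any $(m,n)$-periodic configuration.
\begin{enumerate}[{\rm (i)}]
\item Up to isomorphism, the simple integral weight $\CA(\SL)$-modules form a family of pairwise non-isomorphic modules $M(D,\xi)$. Here $D$ runs over the connected components of $\T_{m,n}\setminus\overline\SL$, with $\xi=0$ if $D$ is contractible and $\xi\in\C^\times$ otherwise.
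\item The nonzero weight spaces of $M(D,\xi)$ are one-dimensional, and
\[
\Supp M(D,\xi)=\{\al(x)\mid x\in\Z^2,\ x+\Z\de\in D\}.
\]
Hence $\dim M(D,\xi)=\operatorname{area}(D)$.
\item If $D$ is not contractible, then $C$ acts on $M(D,\xi)$, and it does so by the scalar $\xi$.
\item Every finite-dimensional simple $\CA(\SL)$-module is an integral weight module.
\end{enumerate}
\end{MainTheorem}

\begin{Example}
Let $(m,n)=(1,1)$ and $P_1=P_2=u^2-\frac14$. There are three components, containing the faces with $\al(x)<0$, $\al(x)=0$ and $\al(x)>0$ respectively. The middle one is a single square and gives a one-dimensional module. Each of the other two gives a family of infinite-dimensional modules indexed by $\C^\times$.
\end{Example}

\subsection{Description of the center}

\begin{MainTheorem}\label{thm:C}
The center of $\CA(\SL)$ is the Laurent polynomial algebra $\C[C,C^{-1}]$ if $\SL$ is a five-vertex configuration, and is $\C$ otherwise.
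\end{MainTheorem}

\section{Embedding in a skew group algebra}\label{sec:embedding}

Let $\CB=\bigoplus_{g\in\Z^2}T^g\,\C(H)$ be the $\Z^2$-graded algebra with multiplication
\[
T^gT^{g'}=T^{g+g'},\qquad f(H)\,T^g=T^gf(H+\al(g)),
\]
and put $T_i=T^{\Be_i}$. Note that $\CB$ depends on $\al_1,\al_2$ but not on $p_1,p_2$.

\begin{Lemma}\label{lem:zero}
Every element of degree zero in $\tilde\CA$ is a polynomial in $H$.
\end{Lemma}
\begin{proof}
It is enough to treat words, and we induct on the length. In a nonempty word of degree zero, choose a pair of opposite letters $X_i^+,X_i^-$ (in either order, and for either $i$) as close together as possible. The letters between them do not have index $i$ and include no opposite pair. So they are all equal to one letter $X_j^\pm$ with $j\ne i$, and this letter commutes with $X_i^\mp$. Bring the pair together, replace it by a polynomial in $H$, and move the polynomial to the right end. A shorter word of degree zero remains.
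\end{proof}

\begin{Proposition}\label{prp:embedding}
There is an injective graded homomorphism $\CA\to\CB$ with $H\mapsto H$ and
\begin{equation}\label{eq:embedding}
X_1^+\mapsto T_1\,p_1(H+\tfrac{\al_1}{2}),\qquad X_1^-\mapsto T_1^{-1},\qquad
X_2^+\mapsto T_2,\qquad X_2^-\mapsto T_2^{-1}p_2(H-\tfrac{\al_2}{2}).
\end{equation}
\end{Proposition}
\begin{proof}
All relations in \eqref{eq:rels} are immediate except $X_1^+X_2^-=X_2^-X_1^+$. The images of these two products are $T_1T_2^{-1}$ times the two sides of \eqref{eq:MTE} at $u=H+(\al_1-\al_2)/2$. So we have a graded homomorphism $\varphi:\tilde\CA\to\CB$. It sends words and nonzero polynomials in $H$ to units, and in particular $\CI\subseteq\ker\varphi$.

Conversely, let $a\in\ker\varphi$ be homogeneous of degree $g$. Choose words $w$ and $w'$ of degrees $-g$ and $g$. By Lemma \ref{lem:zero}, $wa$ is a polynomial in $H$, so $\varphi(wa)=0$ forces $wa=0$. Also $w'w=f(H)$ for a polynomial $f$, which is nonzero since $\varphi(w'w)$ is a unit. Then $f(H)a=0$, so $a\in\CI$.
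\end{proof}

From now on we regard $\CA$ as a subalgebra of $\CB$. A word of degree $g$ has the form $w=T^gf_w(H)$ for a nonzero polynomial $f_w$, and
\begin{equation}\label{eq:cocycle}
f_{w'w}(H)=f_{w'}(H+\al(g))\,f_w(H).
\end{equation}
The component $\CA_g$ equals $T^gI_g$, where $I_g\subseteq\C[H]$ is the ideal generated by the $f_w(H)$ with $\deg w=g$. In particular $\CA\otimes_{\C[H]}\C(H)=\CB$.

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

(a) Comparing the sums of the roots of the two sides of \eqref{eq:MTE} gives $\al_1\deg p_2+\al_2\deg p_1=0$. Divide $(\deg p_2,\deg p_1)$ by its greatest common divisor.

(b) After rescaling $H$ and $u$ we may assume $(\al_1,\al_2)=(-n,m)$. The letters shift weights by integers, so the category of weight modules is the product, over $\om\in\C/\Z$, of the subcategories of modules supported in $\om$. Fix $\om=z+\Z$. Replacing $H$ by $H-z$ and $p_i(u)$ by $p_i(u+z)$, we may assume $\om=\Z$.

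For $e\in\mathsf E_i$, let $\SL(e)$ be the multiplicity of $\al(e)$ as a root of $p_i$. Comparing multiplicities at $\al(v)$ in \eqref{eq:MTE} gives \eqref{eq:ice}, so $\SL^{(\om)}=\SL$ is a configuration. As the $p_i$ have finitely many roots, it is non-trivial for only finitely many $\om$.

Let $S$ be the set of polynomials in $H$ with no integer root. It is stable under integer shifts of $H$, so it is an Ore set in both $\CA$ and $\CA(\SL)$. The two localizations are the subalgebras of $\CB$ obtained by adjoining $S^{-1}$. By the definition of $\SL$ we have $p_i=P_ir_i$ with $r_i(H\pm\al_i/2)\in S$. By \eqref{eq:embedding}, the generators of $\CA$ and $\CA(\SL)$ thus differ by factors from $S$, and the two localizations are equal. Finally, $S$ acts invertibly on every integral weight module. So $\CA$ and $\CA(\SL)$ both have the same integral weight modules as this common localization. \qed

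\section{Simple weight modules over $\CA(\SL)$}\label{sec:B}

In this section and the next, $\CA=\CA(\SL)$ and $(\al_1,\al_2)=(-n,m)$.

\subsection{Heights and walks}

\begin{Lemma}\label{lem:height}
There is a bounded function $h:\Z^2\to\Z$ with $h(x+\de)=h(x)$ and
\begin{equation}\label{eq:height}
h(x)-h(x+\Be_1)=\SL(x+\tfrac{\Be_1}{2}),\qquad h(x+\Be_2)-h(x)=\SL(x+\tfrac{\Be_2}{2}).
\end{equation}
\end{Lemma}
\begin{proof}
The ice rule says that the prescribed increments add up to zero around each vertex, so \eqref{eq:height} has a solution. The difference $h(x+\de)-h(x)$ is constant because $\SL$ is periodic. It vanishes when $|\al(x)|$ is large, since then all labels near $x$ are zero. Any two faces of the cylinder are joined by a path crossing no edge twice, so their heights differ by at most the sum of all labels on the cylinder.
\end{proof}

Fix such a \emph{height function} $h$ and put $\ell=\max h-\min h$. Since labels are non-negative, $h$ weakly increases in the directions up and left.

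A word $w$ of degree $g$ and a face $x$ determine a \emph{walk} $(w,x)$ from $x$ to $x+g$: read $w$ from right to left and take a step $\pm\Be_i$ for each letter $X_i^\pm$. Let $c(w,x)$ be the sum of the labels of the edges crossed, which is the total variation of $h$ along the walk. Let $d(w,x)$ be the total descent of $h$, that is, the part of this sum contributed by steps going right or down. Then
\begin{equation}\label{eq:cd}
2d(w,x)=c(w,x)+h(x)-h(x+g).
\end{equation}
Both $c$ and $d$ are additive under concatenation and depend on $x$ only through $\al(x)$. We call the walk \emph{level} if $c(w,x)=0$.

\begin{Lemma}\label{lem:descent}
For every word $w$ we have $f_w(H)=\prod_{x\in\Z^2/\Z\de}(H-\al(x))^{d(w,x)}$.
\end{Lemma}
\begin{proof}
For a single letter this is \eqref{eq:embedding} and the definition of $P_i$. Now use \eqref{eq:cocycle}.
\end{proof}

For the word $w$ in \eqref{eq:C} we have $\ord(w,\al(x))=d(w,x)$. Therefore
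\[
C=T^\de,
\]
which is independent of $w$, and is central in $\CB$ because $\al(\de)=0$.

\subsection{A bound on crossings}

\begin{Lemma}\label{lem:compare}
Let $v$ be a vector of weight $\la=\al(x)$ in an $\CA$-module, and let $w,w'$ be words of the same degree.
\begin{enumerate}[{\rm (a)}]
\item If $c(w,x)>c(w',x)$, then $wv=0$.
\item If $(w,x)$ and $(w',x)$ are level, then $f_w(\la)^{-1}wv=f_{w'}(\la)^{-1}w'v$.
\end{enumerate}
\end{Lemma}
\begin{proof}
In $\CB$ we have $wf_{w'}(H)=w'f_w(H)$. In case (b), $f_w(\la)$ and $f_{w'}(\la)$ are nonzero by Lemma \ref{lem:descent}, and we apply this identity to $v$. In case (a), $d(w,x)>d(w',x)$ by \eqref{eq:cd}. Cancelling $(H-\la)^{d(w',x)}$ in $\CB$ gives $wq'(H)=w'q(H)$ for polynomials with $q'(\la)\neq0=q(\la)$. Both sides lie in $\CA$, and applying them to $v$ gives $wv=0$.
\end{proof}

\begin{Proposition}\label{prp:bound}
If $c(w,x)>2\ell$, then $w$ annihilates all vectors of weight $\al(x)$ in any $\CA$-module.
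\end{Proposition}
\begin{proof}
Let $(w',x)$ reach the endpoint of $(w,x)$ by one horizontal segment followed by one vertical segment. On each segment $h$ is monotone, so $c(w',x)\le2\ell$. Apply Lemma \ref{lem:compare}(a).
\end{proof}

\subsection{Regions}
Call two faces equivalent if they are joined by a level walk, and call the equivalence classes \emph{regions}. Translation by $\de$ permutes the regions. A region $R$ is \emph{periodic} if $R+\de=R$. Put $\si(x)=x_1+x_2$.

\begin{Lemma}\label{lem:regions}
Let $R$ be a region. If $\si$ is unbounded on $R$, then $R$ is periodic and $\si(R)=\Z$. Otherwise the translates $R+k\de$, $k\in\Z$, are pairwise disjoint.
\end{Lemma}
\begin{proof}
Each step changes $\si$ by $\pm1$, so $\si(R)$ is an interval of integers. If it is unbounded, there are $x,y\in R$ with $\si(y)=\si(x+\de)$. One of the faces $y$ and $x+\de$ is reached from the other by going only up and left. Along this walk $h$ weakly increases, and $h(y)=h(x)=h(x+\de)$, so the walk is level. Hence $x+\de\in R$ and $R+\de=R$. Both remaining claims follow from $\si(\de)>0$.
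\end{proof}

The regions are the sets of faces lying in the components of $\R^2\setminus[\SL]$. So the components $D$ of $\T_{m,n}\setminus\overline\SL$ correspond to regions $R$ modulo translation by $\de$, and the area of $D$ is the number of faces in it. Moreover,
\begin{equation}\label{eq:contractible}
\text{$D$ is contractible if and only if $R$ is not periodic.}
\end{equation}
Indeed, if $R$ is periodic, then $D$ contains a loop going around the cylinder. If not, then $D$ is homeomorphic to a component of $\R^2\setminus[\SL]$, by Lemma \ref{lem:regions}. By the ice rule each edge of $[\SL]$ continues to an infinite up-right path in $[\SL]$, so $[\SL]\cup\{\infty\}$ is a connected closed subset of the sphere $\R^2\cup\{\infty\}$. It is classical that each component of the complement of such a set is homeomorphic to a disc.

\subsection{Construction and classification of the modules}
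The subalgebra $\bigoplus_gT^g\C[H]$ of $\CB$, which contains $\CA$, acts on the vector space with basis $\{b_x\mid x\in\Z^2\}$ by $Hb_x=\al(x)b_x$ and $T^gb_x=b_{x+g}$. By Lemma \ref{lem:descent}, $wb_x=0$ as soon as $h$ decreases somewhere along $(w,x)$. Hence the $b_x$ with $h(x)\ge j$ span an $\CA$-submodule $V_j$, and in $V_j/V_{j+1}$ only level walks survive. So $V_j/V_{j+1}$ is the direct sum, over the regions $R$ of height $j$, of the submodules $U(R)$ with basis $\{b_x\mid x\in R\}$ and action
\begin{equation}\label{eq:U}
Hb_x=\al(x)b_x,\qquad
wb_x=\begin{cases}f_w(\al(x))\,b_{x+\deg w}&\text{if $(w,x)$ is level,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}
The coefficient in the first case is nonzero. Clearly $U(R+\de)\simeq U(R)$.

\begin{Proposition}\label{prp:cover}
Every simple integral weight $\CA$-module $M$ is a quotient of some $U(R)$.
\end{Proposition}
\begin{proof}
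Consider all walks $(w,y)$ with $wM_{\al(y)}\neq0$. There are such walks, for instance empty ones, and by Proposition \ref{prp:bound} one of them has maximal $c(w,y)$. Let $z$ be its endpoint and take $0\neq v\in wM_{\al(y)}\subseteq M_{\al(z)}$. By maximality, every walk from $z$ that is not level annihilates $v$.

Let $R$ be the region of $z$. For $x\in R$, choose a level walk $(w_x,z)$ ending at $x$ and put
\[
v_x=f_{w_x}(\al(z))^{-1}w_xv\in M_{\al(x)}.
\]
By Lemma \ref{lem:compare}(b), $v_x$ does not depend on the choice. Let $w'$ be any word. If $(w',x)$ is not level, then neither is $(w'w_x,z)$, so $w'v_x=0$. If it is level, then $w'v_x=f_{w'}(\al(x))\,v_{x+\deg w'}$ by \eqref{eq:cocycle}. Thus $b_x\mapsto v_x$ is a homomorphism $U(R)\to M$. It is nonzero since $v_z=v$, and hence surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We determine the simple quotients of $U=U(R)$. Let $D$ be the component corresponding to $R$. A submodule $N\subseteq U$ is the sum of its weight spaces. For $x,y\in R$, a level walk from $x$ to $y$ acts on $U_{\al(x)}$ as a nonzero multiple of the translation $b_{x'}\mapsto b_{x'+y-x}$. Using the reverse walk as well, we see that
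\begin{equation}\label{eq:transport}
\text{translation by $y-x$ maps $N_{\al(x)}$ onto $N_{\al(y)}$.}
\end{equation}

Suppose that $D$ is contractible. By \eqref{eq:contractible} and Lemma \ref{lem:regions}, $\al$ is injective on $R$. So the nonzero weight spaces of $U$ are one-dimensional, and $U$ is simple by \eqref{eq:transport}. Put $M(D,0)=U$.

Suppose that $D$ is not contractible, so that $R$ is periodic. Then $t:b_x\mapsto b_{x+\de}$ is an automorphism of $U$, and each nonzero weight space is free of rank one over $\C[t,t^{-1}]$. By \eqref{eq:transport}, applied first with $y=x+\de$ and then with arbitrary $y$, the submodules of $U$ are exactly the $JU$, where $J$ is an ideal of $\C[t,t^{-1}]$. Hence the simple quotients are
\[
M(D,\xi)=U/(t-\xi)U,\qquad \xi\in\C^\times .
\]
For $x\in R$, take a level walk $(w,x)$ of degree $\de$. Then $C=wf_w(H)^{-1}$ and $f_w(\al(x))\ne0$. So $C$ acts on $M(D,\xi)$, and by \eqref{eq:U} it acts as $t=\xi$. This proves (iii).

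Part (ii) is clear from the construction. The list is complete by Proposition \ref{prp:cover}. It has no repetitions, because the support determines $D$ and, by (iii), the module determines $\xi$. This proves (i).

For (iv), let $\la$ be an eigenvalue of $H$ on a finite-dimensional simple module $M$. The eigenvectors with eigenvalues in $\la+\Z$ span a submodule, so they span $M$. Choose $i$ with $\al_i\ne0$. The polynomial $X_i^-X_i^+=P_i(H+\al_i/2)$ has only integer roots. If $\la\notin\Z$, then $X_i^+$ is therefore injective on $M$, and all $\la+k\al_i$ with $k\in\N$ are weights. This is impossible, so $\la\in\Z$.
\end{proof}

\section{The center of $\CA(\SL)$}\label{sec:C}

\begin{Lemma}\label{lem:five}
$\SL$ is a five-vertex configuration if and only if every region is periodic.
\end{Lemma}
\begin{proof}
If the top and right edges of a face both have positive label, then the ice rule gives a third such edge at their common vertex. So in a five-vertex configuration there is a level step up or right from every face. Then $\si$ is unbounded on every region, and Lemma \ref{lem:regions} applies.

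Conversely, suppose that some vertex meets three edges with positive label. Two of them bound the face $x$ to its south-west, or two of them bound the face $x$ to its north-east. Accordingly
\[
h(x+\Be_1)<h(x)<h(x+\Be_2)\qquad\text{or}\qquad h(x-\Be_2)<h(x)<h(x-\Be_1).
\]
In either case the two outer faces are consecutive on a line $\si=\text{const}$. Since $h$ is monotone along this line, it never takes the value $h(x)$ there. The region of $x$ misses the line, so it is not periodic, by Lemma \ref{lem:regions}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $a=\sum_gT^gq_g(H)$ be central in $\CA$. Since $a$ commutes with $H$, we have $q_g=0$ unless $g\in\Z\de$. Since $a$ commutes with $X_1^-=T_1^{-1}$ and $X_2^+=T_2$, each $q_g$ is invariant under the shifts by $\al_1$ and $\al_2$, and so is constant. As $C=T^\de$ is central in $\CB$ and $\CA$ is graded, the center of $\CA$ is spanned by those powers $C^k$ which lie in $\CA$.

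Now $C^k\in\CA$ means that $1\in I_{k\de}$, that is, the polynomials $f_w$ with $\deg w=k\de$ have no common root. By Lemma \ref{lem:descent}, this says that from every face $x$ there is a walk of degree $k\de$ with $d(w,x)=0$. Since $h(x+k\de)=h(x)$, by \eqref{eq:cd} these are exactly the level walks of that degree. So $C^k\in\CA$ if and only if $R+k\de=R$ for all regions $R$. For $k\neq0$, Lemmas \ref{lem:regions} and \ref{lem:five} show that this holds if and only if $\SL$ is a five-vertex configuration.
\end{proof}

\section{Conclusion and further directions}\label{sec:end}

The classification rests on two properties of the height function: it is bounded, and it is monotone along rows and columns. The resulting Proposition \ref{prp:bound} does not require simplicity. For any integral weight module $M$, let $M^k$ be the sum of the spaces $wM_{\al(x)}$ with $c(w,x)\ge k$. These are submodules,
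\[
M=M^0\supseteq M^1\supseteq\cdots\supseteq M^{2\ell+1}=0,
\]
and on each successive quotient every step across $\SL$ acts by zero.

Hartwig \cite{Har16} also asks for the simple weight modules over a $q$-analog of $\CA(\SL)$ at a root of unity. There the cylinder is replaced by a torus, and the height function of a non-trivial configuration is no longer bounded.

\begin{Problem}
Find a substitute for Proposition \ref{prp:bound} for configurations on a torus.
\end{Problem}

\end{document}
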